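\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title[Optimally Neighborly Random Polytopes]{Optimally Neighborly Polytopes From Log-Concave and Heavy-Tailed Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The symmetric convex hull of $N$ Gaussian points in $\R^m$ is neighborly of order $m/\log(\e N/m)$, and no centrally symmetric polytope does better. Equivalently, the matrix with these points as columns recovers sparse vectors by $\ell_1$-minimization from the optimal number of measurements.

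For points sampled from a convex body, or from a log-concave measure, Adamczak, Litvak, Pajor and Tomczak-Jaegermann obtained the order $m/\log^2(\e N/m)$. The second logarithm cannot be removed from the restricted isometry property on which their proof rests. The small-ball method avoids that property, but it requires independent rows.

We close this gap. For every centered log-concave density and every $N\ge m$, the polytope is neighborly of order $cm/\log(\e N/m)$ with probability $1-4\e^{-cm}$, where $c$ is universal. More generally, a small-ball condition and logarithmically many moments of the Euclidean norm suffice for independent columns. This covers samples from any exponentially large subset of the discrete cube. We also obtain the optimal order for Gaussian Khatri--Rao products.

Our main tool is a volume bound for a random polytope with a few vertices removed, based on the truncation of order statistics due to Abdalla and K\"ummerle. A second tool is a dimension-free small-ball inequality for sums of independent vectors.
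\end{abstract}

\maketitle

\section{Introduction}
Donoho and Tanner \cite{Donoho05,DT09} showed that sparse recovery is a question about the faces of a polytope. Let $A\in\R^{m\times N}$ have columns $X_1,\ldots,X_N$. Given $y=Ax_0+w$ with $\|w\|_2\le\varepsilon$, one estimates $x_0$ by
\begin{equation}\label{eq:bp}
\hat x\in\operatorname{arg\,min}\{\|x\|_1:\ \|Ax-y\|_2\le\varepsilon\}.
\end{equation}
Without noise, this recovers every $s$-sparse vector precisely when the polytope
\[
P_A:=\conv(\pm X_1,\ldots,\pm X_N)
\]
has the following property.

\begin{definition}
$P_A$ is \emph{centrally $s$-neighborly} if it has $2N$ vertices and any $s$ of them, no two antipodal, are the vertices of a face.
\end{definition}

Linial and Novik \cite{LN06} proved that this forces $s\le 1+Cm/\log(\e N/m)$. We ask which random polytopes attain this order.

\subsection{Matrices with Independent Rows}
Gaussian and sub-Gaussian matrices attain it because they satisfy the \emph{restricted isometry property} (RIP): after normalization, they nearly preserve the length of all sparse vectors \cite{FR13}. If the \emph{rows} of $A$ are independent, much less is needed. Exponential entries were treated in \cite{Fou14}. The small-ball method then reduced the requirements to a small-ball condition and $\log N$ well-behaved moments \cite{LM17,DLR18}. In their study of dictionary-sparse signals, Abdalla and K\"ummerle \cite{AK22} lowered the number of moments to order $\log(\e N/s)$.

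\subsection{Matrices with Independent Columns}
A random polytope is generated by independent \emph{points}, so it is the columns of $A$ that are independent. The rows are in general dependent, already for the uniform measure on a simplex, and the results above do not apply.

The basic result for this model is due to Adamczak, Litvak, Pajor and Tomczak-Jaegermann \cite{ALPT11}. For isotropic log-concave columns they proved the RIP, and hence neighborliness, of order $m/\log^2(\e N/m)$. They also showed that this order is sharp for the RIP. Indeed, if the entries are independent symmetric exponential variables, a single row has $s$ entries of size about $\log(N/s)$. Some $s$-sparse unit vector then satisfies $\|Ax\|_2^2\gtrsim s\log^2(N/s)$. Thus no concentration inequality can improve the order through the RIP, not even the recently established Kannan--Lov\'asz--Simonovits conjecture \cite{BKL26}. This leaves two questions.

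\begin{enumerate}
\item[(Q1)] \emph{Is a log-concave random polytope as neighborly as a Gaussian one, up to a universal constant?}
\item[(Q2)] \emph{Do a small-ball condition and few moments suffice when the columns, rather than the rows, are independent?}
\end{enumerate}

\subsection*{Our Contribution}
We answer both questions affirmatively. Theorem \ref{thm:logconcave} settles (Q1) for all $N\ge m$, with exponentially small failure probability and with stable and robust recovery. It follows from Theorem \ref{thm:density}, which concerns columns with bounded densities. Theorem \ref{thm:general} settles (Q2) without assuming densities, isotropy, centering or identical distributions. Theorem \ref{thm:KR} removes the second logarithm for Gaussian rank-one columns.

The starting point is an idea of \cite{AK22}. To bound the $k$ largest of $N$ possibly dependent random variables, Abdalla and K\"ummerle cut them at a constant multiple of their $L^p$-norm for $p=\log(\e N/k)$. On average only $O(k)$ variables exceed this level. Their variables are the inner products of the columns of a dictionary with one random vector. We let the sample $X_1,\ldots,X_N$ play the role of the dictionary, and we design the random vector ourselves. Since only $p$ moments matter, it can be spread over a set of large volume even when $X_j$ is far from sub-Gaussian. By duality, $P_A$ has small volume once the exceptional vertices are deleted. A sparse combination of columns is therefore unlikely to be cancelled by the remaining ones.

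Section \ref{sec:prelim} collects background. Sections \ref{sec:density} and \ref{sec:nodensity} state the results for columns with and without a density. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:outlook} lists remaining questions.

\subsection{Related Works}
Gu\'edon, Litvak, Pajor and Tomczak-Jaegermann \cite{GLPT17} extended the RIP approach to columns with heavier marginal tails, with a correspondingly smaller sparsity. Fengler and Jung \cite{FJ19} applied \cite{ALPT11} to centered self Khatri--Rao products, which arise in activity detection, and obtained the order $d^2/\log^2(\e N/d^2)$ for factors in $\R^d$. Leroux \cite{Leroux23} proved distribution-free neighborliness of the non-symmetric hull when $N$ is close to $m$. Recent work on heavy-tailed recovery, such as \cite{HL26}, concerns independent measurements, that is, independent rows.

For log-concave columns, our small-ball input is the slicing theorem of Klartag and Lehec \cite{KL25}. When $\log N\le\sqrt m$, all columns have comparable length, and the order in (Q1) can also be reached by combining that theorem with the Maurey-type argument of \cite{LM17}. We have not seen this recorded. That route depends on the longest column, so it does not cover all $N$.

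Several ingredients of our proofs are adapted from earlier work. Volume estimates for polytopes through the polar body go back to Gluskin \cite{Gluskin88}, and Dafnis, Giannopoulos and Tsolomitis \cite{DGT09} estimated log-concave random polytopes through centroid bodies. Our use of Steiner's formula follows \cite{GPP07}. Random rounding with a mesh adapted to the column lengths is due to Livshyts \cite{Livshyts21}, building on \cite{RT18}. Expressing negative moments through random marginals is an idea of Paouris \cite{Paouris12}.

\section{Preliminaries and Background}\label{sec:prelim}
The letters $c,C,c_1,C_1,\ldots$ denote positive absolute constants. We write $B$ for the Euclidean unit ball of $\R^m$, $\omega_l$ for the volume of the unit ball of $\R^l$, and $K^\circ$ for the polar of $K$. Recall that $m^{-m/2}\le\omega_m\le(2\pi\e/m)^{m/2}$. For a vector $x$, we denote by $x_l^*$ the $l$-th largest of the numbers $|x_j|$, by $x_T$ its restriction to $T$, and by $\sigma_s(x)_1$ its $\ell_1$-distance to the $s$-sparse vectors. A random vector is \emph{isotropic} if it is centered with identity covariance. The concentration function of a random vector $Z$ is
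\[
\cL(Z,t):=\sup_y\P(\|Z-y\|_2\le t).
\]

For an integer $1\le k\le N$ we put throughout
\[
p:=\log(\e N/k),\qquad h:=kp.
\]
Thus $p\ge1$, $N\e^{-p}=k/\e$, and $\{1,\ldots,N\}$ has at most $\e^h$ subsets of size at most $k$. If $1\le t\le N$, $0<a\le1$ and $k=\lfloor at/\log(\e N/t)\rfloor\ge1$, then
\begin{equation}\label{eq:k}
k\ge\frac{at}{2\log(\e N/t)},\qquad \frac{at}{2}\le h\le a\big(2+\log(2/a)\big)t.
\end{equation}
Indeed, with $\ell=\log(\e N/t)\ge1$ we have $\ell\le p\le\ell+\log(2\ell/a)$.

The following standard reduction identifies the inequality that we need.

\begin{proposition}\label{prop:recovery}
Suppose that for all $x\in\R^N$ and $|T|\le s$,
\begin{equation}\label{eq:nsp}
\|x_T\|_1\le\tfrac13\|x\|_1+\tau\sqrt s\,\|Ax\|_2.
\end{equation}
Then $P_A$ is centrally $s$-neighborly. Condition \eqref{eq:nsp} holds in particular if
\begin{equation}\label{eq:l2}
\|x\|_2\le\frac{\|x\|_1}{3\sqrt s}+\tau\|Ax\|_2\qquad\text{for all }x\in\R^N.
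\end{equation}
In that case every solution of \eqref{eq:bp} satisfies $\|\hat x-x_0\|_2\le2\sigma_s(x_0)_1/\sqrt s+6\tau\varepsilon$.
\end{proposition}

\begin{proof}
By \eqref{eq:nsp}, every nonzero $x\in\ker A$ satisfies $\|x_T\|_1<\|x_{T^c}\|_1$. This null space property is equivalent to exact recovery \cite[Chapter 4]{FR13}, and so to neighborliness \cite{Donoho05}. Cauchy--Schwarz shows that \eqref{eq:l2} implies \eqref{eq:nsp}.

Let $z=\hat x-x_0$, and let $T$ index the $s$ largest entries of $x_0$. Then $\|Az\|_2\le2\varepsilon$, and minimality gives $\|z\|_1\le2\|z_T\|_1+2\sigma_s(x_0)_1$. By \eqref{eq:nsp}, $\|z\|_1\le6\sigma_s(x_0)_1+12\tau\sqrt s\,\varepsilon$. Now apply \eqref{eq:l2}.
\end{proof}

For a random vector $Y$ in $\R^q$ with density $f$, put $\mathsf N_2(Y)=(\int f^2)^{-2/q}$ and $\mathsf N_\infty(Y)=\|f\|_\infty^{-2/q}$. We use the following entropy power inequalities.

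\begin{proposition}[Bobkov and Chistyakov \cite{BC15}]\label{prop:epi}
For independent random vectors $Y_j$ in $\R^q$ with bounded densities,
\[
\mathsf N_2\Big(\sum_jY_j\Big)\ge\frac2\e\sum_j\mathsf N_2(Y_j),\qquad
\mathsf N_\infty\Big(\sum_jY_j\Big)\ge\frac1\e\sum_j\mathsf N_\infty(Y_j).
\]
\end{proposition}

The centroid body $Z_q(X)$, $q\ge1$, is the convex body with support function $y\mapsto\|\langle y,X\rangle\|_{L^q}$. We need four facts from convex geometry. Parts (1)--(3) can be found in \cite{BGVV14}.

\begin{proposition}\label{prop:convex}
Let $K\subset\R^m$ be a symmetric convex body, and let $X$ be isotropic and log-concave in $\R^m$.
\begin{enumerate}
\item (Bourgain--Milman and Santal\'o.) $c^m\omega_m^2\le\vol(K)\vol(K^\circ)\le\omega_m^2$.
\item (Borell.) For every seminorm $F$ and $1\le q\le q'$, $\|F(X)\|_{L^{q'}}\le C(q'/q)\|F(X)\|_{L^q}$.
\item (Paouris \cite{Paouris06}.) For $1\le q\le m$, $\vol(Z_q(X))\le(C\sqrt q)^m\omega_m$ and $\big\|\|X\|_2\big\|_{L^q}\le C(\sqrt m+q)$.
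\item (Klartag--Lehec \cite{KL25}.) The density of $X$ is bounded by $C^m$.
\end{enumerate}
\end{proposition}

\section{Columns with a Density}\label{sec:density}

\subsection{Main Results for Columns with a Density}
We work under the following assumption, which refers to a given $k$ through $p=\log(\e N/k)$.

\begin{assumption}[Bounded densities and $\log(\e N/k)$ moments]\label{ass:1}
The columns $X_1,\ldots,X_N\in\R^m$ are independent, and there are $M,\lambda\ge1$ such that:
\begin{enumerate}
\item Each $X_j$ has a density bounded by $M^m$.
\item There is a random vector $\theta$, independent of $A$, with density at most $1$ and $\|\theta\|_2\le\lambda\sqrt m$, such that $\|\langle\theta,X_j\rangle\|_{L^p}\le\lambda\sqrt{pm}$ for all $j$.
\item $\big\|\|X_j\|_2\big\|_{L^p}\le\lambda\e^p\sqrt m$ for all $j$.
\end{enumerate}
\end{assumption}

The first condition is the small-ball assumption. The second asks for one moment of Gaussian size, on average over a set of directions that may be exponentially rare. The third is a crude bound, since it allows the factor $\e^p=\e N/k$.

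\begin{theorem}\label{thm:density}
Suppose that Assumption \ref{ass:1} holds and that $m\ge C\lambda^2M^2k\log(\e N/k)$. Then, with probability at least $1-4\e^{-h/4}$,
\begin{equation}\label{eq:density}
\|x\|_2\le\frac{\|x\|_1}{\sqrt k}+\frac{2\|Ax\|_2}{\sqrt h}\qquad\text{for all }x\in\R^N.
\end{equation}
On this event $P_A$ is centrally $s$-neighborly for $1\le s\le k/9$.
\end{theorem}

\begin{example}\label{ex:norm}
Conditions (2) and (3) hold whenever $\big\|\|X_j\|_2\big\|_{L^p}\le\lambda\sqrt m$. To see this, take $\theta$ uniform on $[-\frac12,\frac12]^m$ and use Khintchine's inequality. For instance, $X_j$ may be uniform on any measurable subset of $\lambda\sqrt m\,B$ of volume one.
\end{example}

Log-concave vectors need not satisfy the norm bound of Example \ref{ex:norm} when $p\gg\sqrt m$. A different choice of $\theta$ handles all values of $p$ and answers (Q1).

\begin{theorem}\label{thm:logconcave}
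Let $N\ge m$, and let $X_1,\ldots,X_N$ be independent copies of an isotropic log-concave vector in $\R^m$. With probability at least $1-4\e^{-cm}$,
\begin{equation}\label{eq:logconcave}
\|x\|_2\le C\sqrt{\frac{\log(\e N/m)}{m}}\,\|x\|_1+\frac{C}{\sqrt m}\|Ax\|_2\qquad\text{for all }x\in\R^N.
\end{equation}
On this event, for every $1\le s\le cm/\log(\e N/m)$, the polytope $P_A$ is centrally $s$-neighborly, and \eqref{eq:bp} recovers every $x_0\in\R^N$ with
\[
\|\hat x-x_0\|_2\le\frac{2\sigma_s(x_0)_1}{\sqrt s}+\frac{C\varepsilon}{\sqrt m}.
\]
\end{theorem}

By \cite{LN06}, the order of $s$ is optimal. Restricted to $\ker A$, inequality \eqref{eq:logconcave} is the Kashin--Garnaev--Gluskin bound for Euclidean sections of $\ell_1^N$; see \cite[Chapter 10]{FR13}.

\begin{remark}
Neighborliness is invariant under invertible linear maps, so that conclusion holds for every centered log-concave density. A face of $P_A$ with vertices among $X_1,\ldots,X_N$ is also a face of $\conv(X_1,\ldots,X_N)$. By translation, this non-symmetric hull is therefore $s$-neighborly with the same probability for every log-concave density, and in particular for the uniform measure on every convex body.

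If $\log N\le\sqrt m$, the isotropic columns in Theorem \ref{thm:logconcave} need not be identically distributed. This follows from Example \ref{ex:norm} and Proposition \ref{prop:convex}(3) and (4).
\end{remark}

\subsection{Main technical result: Volume of a Trimmed Random Polytope}
For $J\subset\{1,\ldots,N\}$, define
\[
Q_J:=\conv\big(\{0\}\cup\{\pm X_j:j\notin J\}\big)+\sqrt p\,B.
\]

\begin{theorem}\label{thm:trim}
Let the columns be independent and satisfy condition (2) of Assumption \ref{ass:1}, and let $h\le m$. With probability at least $1-2\e^{-h}$, there is a set $J$ with $|J|\le k$ and
\[
\vol(Q_J)^{1/m}\le C_1\lambda\sqrt{p/m}.
\]
\end{theorem}

This is a volumetric counterpart of the order statistics bound in \cite{AK22}. There, the variables above the truncation level are estimated in expectation. Here we delete them, which gives exponentially small failure probability from a single moment. The deleted columns are later added to the support of the sparse vector.

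\section{Columns without a Density}\label{sec:nodensity}

\subsection{A Small-Ball Inequality for Sums}
In the row model, a Khintchine inequality transfers moment bounds from the summands to a sum \cite{LM17,AK22}. For columns we need to transfer a small-ball bound instead, without losing the order of its exponent.

\begin{theorem}\label{thm:sum}
Let $Z_1,\ldots,Z_n$ be independent random vectors in $\R^m$ with $\cL(Z_j,1)\le\e^{-r}$ for all $j$. Then, for every nonzero $u\in\R^n$,
\[
\cL\Big(\sum_ju_jZ_j,\ \tfrac16\|u\|_2\Big)\le2\e^{-r/4}.
\]
\end{theorem}

If $r$ exceeds a large multiple of $m$, a bound of this kind follows from Proposition \ref{prop:epi} by smoothing. Theorem \ref{thm:sum} requires no relation between $r$ and $m$.

\subsection{Main Results for Columns without a Density}

\begin{assumption}[Small balls at one scale and $\log(\e N/k)$ moments]\label{ass:2}
The columns $X_1,\ldots,X_N$ are independent, and there are $r>0$ and $\lambda\ge1$ such that, for all $j$:
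\begin{enumerate}
\item $\cL(X_j,1)\le\e^{-r}$.
\item $\big\|\|X_j\|_2\big\|_{L^p}\le\lambda$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:general}
Suppose that Assumption \ref{ass:2} holds and that $r\ge Ck\log(\e N/k)$. Then, with probability at least $1-3\e^{-h/4}$,
\[
\|x\|_2\le\frac{C\lambda}{\sqrt k}\|x\|_1+6\|Ax\|_2\qquad\text{for all }x\in\R^N.
\]
On this event the conclusions of Proposition \ref{prop:recovery} hold with $\tau=6$ for $1\le s\le ck/\lambda^2$.
\end{theorem}

The ambient dimension does not appear. For constant $\lambda$, the relation between $r$ and $s$ is optimal, as Gaussian columns in dimension of order $r$ show together with \cite{LN06}.

\begin{example}
Let $N\ge m$, and let the $X_j$ be independent in $\{-1,1\}^m$, with all atoms of mass at most $\e^{-\alpha m}$. For instance, they may be random words of any binary code of positive rate. A ball of radius $\kappa\sqrt m$ contains at most $(\e/\kappa^2)^{\kappa^2m}$ points of the cube, which is at most $\e^{\alpha m/2}$ for a suitable $\kappa=\kappa(\alpha)\le1$. Hence $X_j/(\kappa\sqrt m)$ satisfies Assumption \ref{ass:2} with $r=\alpha m/2$ and $\lambda=1/\kappa$. With probability at least $1-3\e^{-c(\alpha)m}$, the polytope $P_A$ is centrally $s$-neighborly for $1\le s\le c(\alpha)m/\log(\e N/m)$.
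\end{example}

A rank-one column in $\R^{d\times d}$ has a small-ball exponent of order $d$ only. Sums of such columns are more spread out, and this allows us to reach the full dimension $d^2$.

\begin{theorem}\label{thm:KR}
Let $X_j=d^{-1}g_j\otimes g_j'\in\R^{d^2}$, where all $g_j,g_j'$ are independent standard Gaussian vectors in $\R^d$. Suppose that
\[
d^2\le N\le\exp\Big(\frac{cd}{\log^2(\e d)}\Big),\qquad 1\le s\le\frac{cd^2}{\log(\e N/d^2)}.
\]
Then \eqref{eq:nsp} holds with $\tau=C$ with probability at least $1-C\e^{-cd}$. On this event $P_A$ is centrally $s$-neighborly.
\end{theorem}

For a standard Gaussian $g\in\R^{2d}$, the off-diagonal block of $gg^T$ and of $gg^T-I$ is distributed as $dX_j$. Adding rows to $A$ preserves \eqref{eq:nsp}. In this range of $N$, Theorem \ref{thm:KR} therefore removes one logarithm from the recovery guarantee that \cite{FJ19} gives for real Gaussian self Khatri--Rao products.

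\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:trim}}
Following \cite{AK22}, we cut the dependent variables $\langle\theta,X_j\rangle$ at the level $t:=\e^3\lambda\sqrt{pm}$. For $y\in\R^m$, let
\[
\nu(y):=\#\{j:|\langle y,X_j\rangle|>t\},\qquad\mu(y):=\E\,\nu(y).
\]
Markov's inequality gives $\E\,\mu(\theta)\le N\e^{-3p}=(k/\e)\e^{-2p}$. Hence the deterministic set $\Theta:=\{y:\mu(y)\le2(k/\e)\e^{-2p}\}$ satisfies $\P(\theta\in\Theta)\ge1/2$. For fixed $y\in\Theta$, independence of the columns yields
\[
\P(\nu(y)\ge k)\le\frac{\mu(y)^k}{k!}\le(2\e^{-2p})^k\le\e^{-h}.
\]
By Fubini's theorem and Markov's inequality, with probability at least $1-2\e^{-h}$ the matrix $A$ is such that $\P_\theta(\nu(\theta)\ge k\mid\theta\in\Theta)\le1/2$. Fix such a matrix. Then $\P_\theta(\nu(\theta)<k)\ge1/4$.

If $\nu(\theta)<k$, then $\theta$ belongs to one of the symmetric convex bodies
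\[
K_J:=\{y:\ \|y\|_2\le\lambda\sqrt m,\ |\langle y,X_j\rangle|\le t\text{ for all }j\notin J\},\qquad|J|\le k.
\]
There are at most $\e^h$ of them, and $\theta$ has density at most $1$. So $\vol(K_J)\ge\e^{-h}/4$ for some $J$.

For $y\in K_J$ and $z\in Q_J$ we have $\langle y,z\rangle\le t+\lambda\sqrt{pm}$. Thus $Q_J\subset(\e^3+1)\lambda\sqrt{pm}\,K_J^\circ$. By Santal\'o's inequality and $h\le m$,
\[
\vol(Q_J)^{1/m}\le(\e^3+1)\lambda\sqrt{pm}\cdot\frac{2\pi\e}{m}\,(4\e^h)^{1/m}\le C_1\lambda\sqrt{p/m}.\qquad\qed
\]

\subsection{Truncation of Column Lengths and Rounding}
Without the upper half of the RIP, an ordinary net does not control the approximation error after applying $A$. We apply the same truncation to the column lengths, and then round more finely on the long columns.

\begin{lemma}\label{lem:long}
Let the columns be independent with $\big\|\|X_j\|_2\big\|_{L^p}\le\rho$, and put $R=2\e\rho$. With probability at least $1-\e^{-h/4}$, there are integers $b_j\ge0$ with
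\begin{equation}\label{eq:b}
\|X_j\|_2\le2^{b_j}R\quad\text{for all }j,\qquad\sum_jb_j\le k.
\end{equation}
\end{lemma}

\begin{proof}
Let $b_j\ge0$ be the least integer satisfying the first inequality. If $b_j\ge1$, then $2^{b_j}\le2\|X_j\|_2/R$. Hence $\E\,2^{pb_j}\le1+\e^{-p}$, and
\[
\P\Big(\sum_jb_j>k\Big)\le2^{-pk}\exp(N\e^{-p})=\exp(-h\log2+k/\e)\le\e^{-h/4}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:net}
For $\delta>0$ and $L\ge1$ there is a set $\cN\subset\R^N$, not depending on $A$, with $|\cN|\le\e^{6h}(CL)^{6k}$ and the following property. Suppose that $A$ satisfies \eqref{eq:b}. Let $x\in\R^N$ satisfy either
\[
\|x\|_1\le k\delta,\qquad\text{or}\qquad|\supp x|\le2k\ \text{ and }\ \|x\|_1\le Lk\delta.
\]
Then there is $u\in\cN$ with $\supp u\subset\supp x$ and
\[
\|x-u\|_\infty\le\delta,\qquad\|x-u\|_2\le\delta\sqrt{6k},\qquad\|A(x-u)\|_2\le\delta R\sqrt{6k}.
\]
\end{lemma}

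\begin{proof}
Let $\cN$ consist of the $6k$-sparse vectors $u$ such that $\|u\|_1\le(L+6)k\delta$ and $u_j\in2^{-\beta_j}\delta\mathbb Z$ for some integers $\beta_j\ge0$ with sum at most $k$.

There are at most $\e^{6h}$ supports. Given the support, there are at most $2^{6k}$ sign patterns and at most $(\e(L+12)/6)^{6k}$ choices of the integer parts of the numbers $|u_j|/\delta$. There are at most $2^{7k}$ choices of $\beta$ on the support, and then at most $2^k$ choices of the fractional parts. This proves the bound on $|\cN|$.

Put $\delta_j=2^{-b_j}\delta$ and $q_j=\min(1,|x_j|/\delta_j)$. At most $k$ of the $b_j$ are nonzero, so $\sum_jq_j\le2k$ under either hypothesis on $x$. Round each $x_j$ independently to an adjacent point $u_j$ of $\delta_j\mathbb Z$, in such a way that $\E u_j=x_j$. Coordinates already on the grid are unchanged. Then $\P(u_j\ne0)\le q_j$ and $\operatorname{Var}(u_j)\le\delta_j^2q_j$. Since $\delta_j\|X_j\|_2\le\delta R$,
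\[
\E\left[|\supp u|+\frac{\|x-u\|_2^2}{\delta^2}+\frac{\|A(x-u)\|_2^2}{\delta^2R^2}\right]\le3\sum_jq_j\le6k.
\]
Choose an outcome for which the bracket is at most $6k$. It satisfies $\|u\|_1\le\|x\|_1+6k\delta$, so $u\in\cN$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:density} and \ref{thm:logconcave}}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Put
\[
R=2\e\lambda\e^p\sqrt m,\qquad\delta=\frac1{5R},\qquad L=\frac{5R}{\sqrt k},\qquad v=C_1\lambda\sqrt{p/m}.
\]
Let $\cN$ be the set from Lemma \ref{lem:net}. Call a pair $(S,u)$ \emph{admissible} if $|S|\le2k$, $u\in\cN$, $\supp u\subset S$ and $\|u\|_2\ge1/2$. Each of $h$, $k\log\lambda$ and $k\log(m/k)$ is at most $m$. Hence the number of admissible pairs is at most $\e^{8h}(CL)^{6k}\le\e^{C_2m}$.

For an admissible pair, consider the event
\[
F(S,u):=\{\vol(Q_S)\le v^m\ \text{ and }\ Au\in\sqrt k\,Q_S\}.
\]
The vector $Au$ depends only on the columns in $S$, and $Q_S$ only on the others, so they are independent. By Proposition \ref{prop:epi}, $Au$ has density at most $(\sqrt\e M/\|u\|_2)^m\le(2\sqrt\e M)^m$. Conditioning on $Q_S$ gives
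\[
\P(F(S,u))\le\big(2\sqrt\e\,C_1\lambda M\sqrt{h/m}\big)^m\le\e^{-(C_2+1)m},
\]
provided that the constant in the theorem is large enough. So, outside an event of probability $\e^{-m}+2\e^{-h}+\e^{-h/4}\le4\e^{-h/4}$, no $F(S,u)$ occurs, Theorem \ref{thm:trim} supplies a set $J$, and \eqref{eq:b} holds. We show that this implies \eqref{eq:density}.

Suppose that a unit vector $x$ violates \eqref{eq:density}. Then $\|x\|_1<\sqrt k$ and $\|Ax\|_2<\sqrt h/2$. Let $T$ index the $k$ entries of $x$ of largest modulus, and let $S=T\cup J$. Since
\[
\|x_{T^c}\|_2^2\le\frac{\|x_T\|_1\|x_{T^c}\|_1}{k}\le\frac{\|x\|_1^2}{4k}\le\frac14,
\]
we have $\|x_S\|_2\ge3/4$. Moreover, $x_S$ is $2k$-sparse and $\|x_S\|_1\le\sqrt k=Lk\delta$. Lemma \ref{lem:net} gives $u\in\cN$, supported in $S$, with
\[
\|x_S-u\|_2\le\frac{\sqrt{6k}}{5R}\le\frac14,\qquad\|A(x_S-u)\|_2\le\frac{\sqrt{6k}}5\le\frac{\sqrt h}2.
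\]
Thus $(S,u)$ is admissible. In the decomposition
\[
Au=-Ax_{S^c}+\big(Ax-A(x_S-u)\big),
\]
we have $\|x_{S^c}\|_1\le\sqrt k$, and the second term has norm at most $\sqrt h=\sqrt k\sqrt p$. Therefore $Au\in\sqrt k\,Q_S$. Finally, $Q_S\subset Q_J$ gives $\vol(Q_S)\le v^m$. So $F(S,u)$ occurs, a contradiction.
\end{proof}

For log-concave columns, it remains to construct the vector $\theta$.

\begin{lemma}\label{lem:theta}
Let $X$ be isotropic and log-concave in $\R^m$, and let $1\le p\le m$. There are an absolute constant $\lambda$ and a convex body $D$ with $\vol(D)\ge1$ such that
\[
\|\langle y,X\rangle\|_{L^p}+\sqrt p\,\|y\|_2\le\lambda\sqrt{pm}\qquad\text{for all }y\in D.
\]
\end{lemma}

\begin{proof}
Let $\pi_F$ be the orthogonal projection onto a subspace $F$ of dimension $l\ge1$. Then $\pi_FZ_p(X)=Z_p(\pi_FX)$, and $\pi_FX$ is isotropic and log-concave in $F$.

If $l\ge p$, Proposition \ref{prop:convex}(3) gives $\vol_l(\pi_FZ_p(X))\le(C\sqrt p)^l\omega_l$. If $l<p$, then $Z_p(\pi_FX)\subset C(p/l)Z_l(\pi_FX)$ by part (2). The same volume bound then holds with the extra factor $(p/l)^{l/2}\le\e^{p/2}\le\e^m$. By the formulas of Steiner and Kubota, the body $Z:=Z_p(X)+\sqrt p\,B$ satisfies
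\[
\vol(Z)=\omega_m\sum_{l=0}^m\binom ml p^{(m-l)/2}\,\E_{\dim F=l}\frac{\vol_l(\pi_FZ_p(X))}{\omega_l}\le(C\sqrt p)^m\omega_m,
\]
where $F$ is uniformly distributed. The Bourgain--Milman inequality now gives
\[
\vol(Z^\circ)\ge(c/\sqrt p)^m\omega_m\ge(\lambda\sqrt{pm})^{-m}
\]
for an absolute constant $\lambda$. Take $D=\lambda\sqrt{pm}\,Z^\circ$. The left side of the asserted inequality is the support function of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logconcave}]
Let $k=\lfloor am/\log(\e N/m)\rfloor$, where $a>0$ is a small absolute constant. If $k=0$, then \eqref{eq:logconcave} follows from $\|x\|_2\le\|x\|_1$ with $C=a^{-1/2}$. Otherwise \eqref{eq:k} gives
\[
am/2\le h\le a(2+\log(2/a))m,
\]
and in particular $p\le m$.

Assumption \ref{ass:1} holds with absolute constants $M,\lambda$ that do not depend on $a$. Condition (1) is Proposition \ref{prop:convex}(4). For condition (2), take $\theta$ uniform on the body $D$ of Lemma \ref{lem:theta}. Condition (3) follows from Proposition \ref{prop:convex}(3).

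For $a$ small enough, Theorem \ref{thm:density} applies and yields \eqref{eq:logconcave}. The remaining assertions follow from Proposition \ref{prop:recovery}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:sum} and \ref{thm:general}}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
The claim is trivial for $r<1$. We may assume that $r\ge1$, that $\|u\|_2=1$, and that no $u_j$ vanishes. Put $q=\lfloor r\rfloor$ and $S=\sum_ju_jZ_j$. For $\eta>0$ and a random vector $Z$ with independent copy $Z'$, define
\[
\Delta(Z,\eta):=\Big(\E\big(\eta^2+\|Z-Z'\|_2^2\big)^{-q/2}\Big)^{-2/q}.
\]

Let $G\in\R^{q\times m}$ and $g\in\R^q$ have independent standard Gaussian entries, independent of $Z$. Let $\phi_\eta$ be the density of $\eta g$. For fixed $G$, the vector $Y=GZ+\eta g/\sqrt2$ has a bounded density $f$. The integral $\int f^2$ is the density at $0$ of the difference of two independent copies of $Y$, so
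\[
\int f^2=\E_{Z,Z'}\,\phi_\eta(G(Z-Z')).
\]
For fixed $z$, the vector $Gz$ is Gaussian with covariance $\|z\|_2^2I$. Hence $\E_G\,\phi_\eta(Gz)=(2\pi(\eta^2+\|z\|_2^2))^{-q/2}$, and
\begin{equation}\label{eq:Delta}
2\pi\Delta(Z,\eta)=\big(\E_G\,\mathsf N_2(Y)^{-q/2}\big)^{-2/q}.
\end{equation}

Let $g_j$ be independent copies of $g$. For fixed $G$, the vectors $Y_j=u_j(GZ_j+\eta g_j/\sqrt2)$ are independent, and their sum is distributed as $GS+\eta g/\sqrt2$. We apply Proposition \ref{prop:epi} for each $G$. The functional $V\mapsto(\E V^{-q/2})^{-2/q}$ is increasing and, by the reverse Minkowski inequality, superadditive on positive random variables. Thus \eqref{eq:Delta} gives
\[
\Delta(S,\eta)\ge\frac2\e\sum_j\Delta(u_jZ_j,|u_j|\eta)=\frac2\e\sum_ju_j^2\,\Delta(Z_j,\eta).
\]

Take $\eta=1/\e$. Then $\Delta(Z_j,\eta)^{-q/2}\le1+\e^q\,\P(\|Z_j-Z_j'\|_2\le1)\le2$, so $\Delta(S,\eta)^{-q/2}\le2(\e/2)^{q/2}$. By Markov's inequality,
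\[
\cL(S,\eta/2)^2\le\P(\|S-S'\|_2\le\eta)\le(2\eta^2)^{q/2}\Delta(S,\eta)^{-q/2}\le2\e^{-q/2}.
\]
The claim follows because $\eta/2\ge1/6$, $q\ge r-1$ and $\sqrt2\,\e^{1/4}\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\cN$ be the set from Lemma \ref{lem:net} with $\delta=L=1$, so that $|\cN|\le\e^{C_3h}$. If $r\ge4(C_3+1)h$, Theorem \ref{thm:sum} and a union bound show that
\[
\|Au\|_2\ge\|u\|_2/6\qquad\text{for all }u\in\cN
\]
with probability at least $1-2\e^{-h}$. By Lemma \ref{lem:long}, condition \eqref{eq:b} holds with $R=2\e\lambda$ with probability at least $1-\e^{-h/4}$.

Assume that both events occur. Given $x$ with $\|x\|_1=k$, choose $u$ as in Lemma \ref{lem:net}. Then
\[
\|x\|_2\le\sqrt{6k}+6\|Au\|_2\le(1+12\e\lambda)\sqrt{6k}+6\|Ax\|_2.
\]
Since $\sqrt k=\|x\|_1/\sqrt k$, the theorem follows by homogeneity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:KR}}
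We may assume that $d$ exceeds a large absolute constant, since otherwise the probability bound is void. We first show that the small-ball exponent grows with the number of summands.

\begin{lemma}\label{lem:KR}
There are absolute constants $\kappa,c_1>0$ such that, whenever $u_l^*\ge1$,
\[
\cL(Au,\kappa\sqrt l)\le2\exp(-c_1d\min(l,d)).
\]
\end{lemma}

\begin{proof}
Adding an independent vector does not increase $\cL$. So we may assume that $u$ has exactly $l$ nonzero entries, all of modulus at least $1$.

Suppose first that $l\le d/2$. As a matrix, $dAu=GUH^T$, where $G,H$ are independent $d\times l$ Gaussian matrices and $U$ is diagonal with $U^2\succeq I$. Given $H$, its rows are independent centered Gaussian vectors with covariance $HU^2H^T\succeq HH^T$. By Anderson's inequality, the ball centered at $0$ has the largest probability. For $\beta>0$, Markov's inequality applied to $\exp(-\beta d\|Au\|_2^2/2)$ gives
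\begin{align*}
\cL\big(Au,\sqrt{l/\beta}\big)&\le\e^{ld/2}\,\E\det\Big(I+\frac\beta dH^TH\Big)^{-d/2}\\
&\le\e^{ld/2}\,\E\det\Big(\frac\beta dH^TH\Big)^{-d/8}.
\end{align*}
The determinant of $H^TH$ is a product of independent $\chi^2_\nu$ variables with $\nu=d,\ldots,d-l+1$. Since $\nu\ge d/2$,
\[
\E(\chi_\nu^2)^{-d/8}=2^{-d/8}\,\frac{\Gamma(\nu/2-d/8)}{\Gamma(\nu/2)}\le(C_4/d)^{d/8}.
\]
With $\beta=\e^8C_4$ we obtain $\cL(Au,\sqrt{l/\beta})\le\e^{-ld/2}$.

If $l>d/2$, put $l_0=\lfloor d/2\rfloor$ and form $\lfloor l/l_0\rfloor\ge l/(2l_0)$ disjoint blocks of $l_0$ summands, discarding the rest. Theorem \ref{thm:sum}, applied to the rescaled block sums, gives $\cL(Au,\frac19\sqrt{l/\beta})\le2\e^{-l_0d/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KR}]
By the Gaussian tail bound and the upper bound on $N$, all columns have norm at most $2$ with probability at least $1-C\e^{-cd}$. Then \eqref{eq:b} holds with $R=2$ and $b_j=0$, for every $k$.

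Let $l$ range over the powers of two in $[1,s]$, and put
\[
m_l=d\min(l,d),\qquad k_l=\big\lfloor am_l/\log(\e N/m_l)\big\rfloor.
\]
Here $a$ is a small absolute constant, and the constant $c$ of the theorem is chosen afterwards, so that $k_l\ge1$. Let $\cN_l$ be the set from Lemma \ref{lem:net} for $k=k_l$ and $\delta=L=1$. By \eqref{eq:k}, we can fix $a$ such that $|\cN_l|\le\e^{c_1m_l/2}$. There are $O(\log d)$ values of $l$, and $m_l\ge d$. Hence Lemma \ref{lem:KR} shows that, with probability at least $1-C\e^{-cd}$,
\[
\|Au\|_2\ge\kappa\sqrt l\,u_l^*\qquad\text{for all }l\text{ and all }u\in\cN_l.
\]

Assume that both events occur. If $\|x\|_1=k_l$, Lemma \ref{lem:net} gives $u\in\cN_l$ with $x_l^*\le u_l^*+1$ and $\|Au\|_2\le\|Ax\|_2+2\sqrt{6k_l}$. By homogeneity, every $x\in\R^N$ satisfies
\begin{equation}\label{eq:scale}
l\,x_l^*\le\Big(\frac l{k_l}+C\sqrt{\frac l{k_l}}\Big)\|x\|_1+\frac{\sqrt l}\kappa\|Ax\|_2.
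\end{equation}
By \eqref{eq:k}, $l/k_l\le C\log(\e N)/d$ for $l\le d$, and $l/k_l\le Cl\log(\e N/d^2)/d^2$ for $l>d$. Therefore
\[
\sum_l\sqrt{\frac l{k_l}}\le C\log(\e d)\sqrt{\frac{\log(\e N)}d}+\frac{C\sqrt{s\log(\e N/d^2)}}d\le C'\sqrt c.
\]
For $|T|\le s$ we have $\|x_T\|_1\le\sum_ll\,x_l^*$. Summing \eqref{eq:scale} over $l$ proves \eqref{eq:nsp} once $c$ is small enough.
\end{proof}

\section{Outlook}\label{sec:outlook}
We have determined the neighborliness of symmetric log-concave random polytopes up to a universal constant. Our arguments do not identify the best constant, which is known in asymptotic regimes for Gaussian points \cite{DT09}. For the non-symmetric hull we have proved only the lower bound.

Theorem \ref{thm:general} is limited by the small-ball exponent of one column, whereas Theorem \ref{thm:KR} uses the growth of this exponent under summation. It would be interesting to know whether such growth follows whenever the columns are unlikely to lie near any low-dimensional subspace. That could give a common treatment of tensor-valued columns and sparse random matrices.

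\end{document}
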